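\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Damage spreading in the hypercell and Edwards--Anderson spin glass models in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the heat bath dynamics of the $\pm D^{-1/2}$ spin glass on the $D$-dimensional hypercell has a damage spreading transition at $T_2=(1+o(1))\sqrt D$. For $1\ll T<T_2$ we find the limiting Hamming distance in closed form. It does not depend on the initial damage, and it persists for $\exp(c2^D/D)$ sweeps although each replica equilibrates in $O(D)$ sweeps. We also prove that the Edwards--Anderson model in any fixed, sufficiently large dimension has a phase where the coupling time is exponential in the volume, with the same asymptotic threshold.
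\end{abstract}

\section{Introduction}

Two copies of a spin glass driven by the same thermal noise may fail to meet, even far above the spin glass temperature. Derrida and Weisbuch \cite{DW} discovered this in simulations of the three-dimensional Edwards--Anderson (EA) model. They found that the Hamming distance between the copies, or damage, remembers its initial value below a temperature $T_1$, settles at a positive value independent of it between $T_1$ and $T_2$, and vanishes above $T_2$. In simulations of the Sherrington--Kirkpatrick (SK) model the last regime is absent \cite{D89,PB}.

To connect the two pictures, Gleiser and Tamarit \cite{GT} simulated the hypercell model of Parisi, Ritort and Rub\'{\i} \cite{PRR} for $D=6,8,10,15$. They saw three regimes in every case, with $T_2\approx1.8,\ 1.7,\ 2.0,\ 3.25$. They could not extrapolate $T_2$ to large $D$, and left open how the SK behavior is recovered.

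Later work related damage spreading to the coupling time of Markov chains \cite{BCK} and measured $T_2$ on lattices of dimension up to five \cite{LC,HK}. The rigorous results concern the healing side. Path coupling and bounding chains give fast coupling under a Dobrushin condition \cite{HN,HK,PB}, which here reads essentially $T>\sqrt D$. For the spreading side the evidence in \cite{HK,PB} is numerical, and we know of no proof of it for the hypercell or the EA lattice. Derrida \cite{D87} did solve a strongly diluted model with non-symmetric couplings, where the inputs of a spin are independent. Without that independence the difficulty is that damaged neighbours can cancel, so that more damage now may mean less damage later. Branching annihilating random walks present a similar obstacle \cite{PSY,BARW}.

In this work we establish the spreading phase and show that the Dobrushin bound is asymptotically exact. Put $\lambda=\sqrt D/T$. On the hypercell, for $\lambda>1$ and $T\gg1$, the surviving damage is asymptotically $m_\lambda/D$, where
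\begin{equation}\label{fixed}
\lambda e^{-m_\lambda}\,[I_0(m_\lambda)+I_1(m_\lambda)]=1
\end{equation}
and $I_0,I_1$ are modified Bessel functions. This is the equation that the independence assumption of \cite{D87} would predict. We prove it for symmetric quenched couplings, over times exponential in $2^D/D$. We also obtain the survival probability of a single flipped spin, survival at every fixed $T>0$, and the slow coupling phase of the EA model in the thermodynamic limit at fixed high dimension.

Section 2 defines the dynamics and proves the growth estimate on which everything rests. Section 3 states and proves the results, first for the hypercell and then for the lattice. Section 4 discusses what they settle and what they leave open.

\section{The model and the method}

The graph is either the hypercell $\{0,1\}^D$ or the periodic lattice $(\mathbb Z/M\mathbb Z)^d$ with even $M\ge4$ and $D=2d$. Both are bipartite Cayley graphs of abelian groups, of degree $D$, in which two sites have at most two common neighbours. Let $N=2n$ be the number of sites. The couplings $J_{xy}=\pm D^{-1/2}$ on the edges are independent and unbiased. The Gibbs measure at $\beta=1/T$ is $\pi(S)\propto\exp(\beta\sum_{\{x,y\}}J_{xy}S(x)S(y))$. We write $K=\beta/\sqrt D$, so that $\lambda=DK$.

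A sequential sweep visits one sublattice and then the other, and counts as two steps. Step $t$ updates the set $\Lambda_t$ of sites with the parity of $t$:
\[
S_t(x)=\operatorname{sign}\big[\tanh(\beta (JS_{t-1})(x))-U_t(x)\big],\qquad x\in\Lambda_t .
\]
The noises $U_t(x)$ are independent and uniform on $[-1,1]$. Two replicas $S^A,S^B$ use the same noise. Their initial states may depend on $J$. Define
\[
\delta_t=\tfrac12(S^A_t-S^B_t),\quad dh(t)=\frac1n\sum_{x\in\Lambda_t}|\delta_t(x)|,\quad h_t=JS^A_{t-1},\quad \Delta_t=\sqrt D\,J\delta_{t-1}.
\]
Note that $\Delta_t$ is integer valued. Let $\F_t$ contain the couplings and the history up to step $t$. Given $\F_{t-1}$, the sites of $\Lambda_t$ are damaged independently, with the sign of $\Delta_t$ and with probabilities
\begin{equation}\label{p}
p_t=\tfrac12\big|\tanh\beta h_t-\tanh(\beta h_t-2K\Delta_t)\big|\le\tanh(K|\Delta_t|).
\end{equation}

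We recall the known healing bound \cite{HN,HK,PB}. If $k$ neighbours of a site still depend on the initial state, its new spin does so with probability at most $Kk$. Hence, for all couplings,
\begin{equation}\label{heal}
\Pb(\text{$S_t$ still depends on $S_0$})\le n\lambda^t .
\end{equation}

Besides standard inequalities and percolation results, we use the following facts.
\begin{description}
\item[F1] \cite[Cor.~3.12]{BvH} The restriction of $J$ to a given set of $k$ sites has operator norm above $3+u$ with probability at most $ke^{-cDu^2}$, with $c$ absolute. So on the hypercell $\|J\|\le C_0$ with probability $1-o(1)$, with $C_0\ge1$ absolute.
\item[F2] \cite{Fin} If $F_i\ge0$ are functions of independent variables, and each variable enters at most $k$ of them, then $\E\prod_iF_i\le\prod_i(\E F_i^k)^{1/k}$.
\item[F3] \cite[Thm.~6.10]{BLM} A convex $b$-Lipschitz function of independent $[0,1]$-valued variables exceeds its mean by $u$ with probability at most $e^{-u^2/2b^2}$.
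\item[F4] \cite[Thm.~2.2]{CCP}, applied to the two sublattices. If $\beta\|J\|\le1/8$, then for every law $\nu$ the relative entropies of the marginals satisfy
$\mathrm{KL}(\nu_{\rm even}|\pi_{\rm even})+\mathrm{KL}(\nu_{\rm odd}|\pi_{\rm odd})\le\frac54\mathrm{KL}(\nu|\pi)$.
\end{description}

From now on fix $\eta\in(0,1/2)$, put $\eta'=\eta/8$, and assume
\[
\eta\le T\le(1-\eta)\sqrt D .
\]
Positive constants $c,C$ depend only on $\eta$ and may change from line to line. The degree $D$ is sufficiently large.

Let $W_v$ be the difference of two independent Poisson variables of mean $v/2$, and put $\psi(v)=\E|W_v|$. Then $\psi'(v)=\Pb(W_v=0)=e^{-v}I_0(v)$, so $\psi(v)=ve^{-v}[I_0(v)+I_1(v)]$. This function is strictly concave, with $\psi'(0)=1$, $\psi(v)\le\sqrt v$, and $\psi(v)\sim\sqrt{2v/\pi}$ at infinity. Equation (\ref{fixed}) says $m_\lambda=\lambda\psi(m_\lambda)$. It has one positive solution, and $c\lambda^2\le m_\lambda\le\lambda^2$. By strict concavity and the behavior at infinity, there is $\mu\in(1,1+\eta']$, depending only on $\eta$, with
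\begin{equation}\label{conc}
\psi((1-\eta')v)\ge\mu^6(1-\eta')\psi(v)\qquad\text{for all }v\ge m_\lambda .
\end{equation}
For an integer $\ell\ge1$ we also put $\psi_\ell(v)=\E\min(|W_v|,\ell)$.

The method is to follow the volume of the region where damage is well established. Damage above a fixed local level is not counted, and cancellations above that level then cost nothing. Let $Qf(x)$ be the average of $f$ over the neighbours of $x$. With parameters $\ell,R,\theta$ and $\chi(h)=(1-|h|/R)_+$, define
\[
a_t=\chi(h_t)\,\frac{\min(|\Delta_t|,\ell)}{\ell}\quad\text{on }\Lambda_t,\qquad
w_t=\min(Qa_t/\theta,\,1)\quad\text{on }\Lambda_{t+1}.
\]
Strong local fields block the damage. With parameters $L,\varepsilon$ we record them through
\[
g_t=\E\big[\,|h_{t+1}|\,\big|\,\F_{t-1}\big],\qquad B_t=\{g_t>L\}\subset\Lambda_{t+1},\qquad H_t=\{Q\one_{B_t}>\varepsilon\}\subset\Lambda_t .
\]
All these objects are $\F_{t-1}$-measurable. Put
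\[
\rho=e^{-2\beta R}(1-3K\ell),\qquad V=\rho\lambda\theta\ell .
\]
For a constant $\theta_0>0$ depending only on $\eta$, we require
\begin{equation}\label{cond}
\theta_0\le\theta\le1,\qquad K\ell\le\tfrac14,\qquad \frac{L+4\beta+1}{R}\le1-\frac1\mu,\qquad \psi_\ell(V)\ge\mu^4\theta\ell .
\end{equation}
Such parameters are chosen at the end of this section. The constants in Lemmas \ref{site}--\ref{drift} depend only on $\mu$ and $\theta_0$, and not on $\ell,L,R$.

\begin{lemma}\label{site}
Let $x\in\Lambda_{t+1}\setminus B_t$ and let $z$ be a neighbour of $x$. Let $\E_z$ denote expectation given $\F_{t-1}$ and $U_t(z)$. Then
\[
\E_z\,a_{t+1}(x)\ge\mu^3\theta w',\qquad w'=\big(w_t(x)-a_t(z)/(\theta D)\big)_+ .
\]
\end{lemma}

\begin{proof}
The identity $\tanh u-\tanh u'=\sinh(u-u')/(\cosh u\cosh u')$ and (\ref{p}) give
\begin{equation}\label{plow}
p_t\ge\tfrac14e^{-2\beta|h_t|}\big(1-e^{-4K|\Delta_t|}\big),\qquad 1-p_t\ge\tfrac12e^{-2\beta|h_t|}.
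\end{equation}
Where $|h_t|\le R$, both $p_t$ and $1-p_t$ are therefore at least $(1-2K\ell)e^{-2\beta R}K\min(|\Delta_t|,\ell)$. This number is at most $K\ell$, so
\begin{equation}\label{var}
p_t(1-p_t)\ge\rho K\ell\,a_t .
\end{equation}
We can thus choose a set $Y$ of neighbours of $x$, not containing $z$, such that $v=\sum_Yp_t(1-p_t)$ satisfies $Vw'\le v\le V+1$. Condition on all noises of step $t$ outside $Y$, and put $X=\min(|\Delta_{t+1}(x)|,\ell)$.

Whatever the signs of the couplings and of the damage,
\[
|\E e^{iu\Delta_{t+1}(x)}|=\prod_Y\big[1-2p_t(1-p_t)(1-\cos u)\big]^{1/2}\le e^{-v(1-\cos u)}=\E e^{iuW_v}.
\]
For integer $k$ we have $\min(|k|,\ell)=\ell\int(1-\cos ku)\,F_\ell(du)$, where $F_\ell$ is the Fej\'er probability measure. Hence
\[
\E X\ge\ell\int\big(1-e^{-v(1-\cos u)}\big)F_\ell(du)=\psi_\ell(v).
\]
This formula also shows that $\psi_\ell$ is increasing and concave, with $\psi_\ell(0)=0$.

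Now reveal the noises in $Y$ one at a time. The martingale increment of $\chi=\chi(h_{t+1}(x))$ at $y$ is bounded by $2/(R\sqrt D)$. That of $X$ has mean absolute value at most $2p_t(y)(1-p_t(y))$. So $|\mathrm{Cov}(X,\chi)|\le4v/(R\sqrt D)$. By concavity and (\ref{cond}), $v/\psi_\ell(v)\le(V+1)/\psi_\ell(V)\le\lambda+1/\theta$. Therefore
\[
\E[X\chi]\ge\psi_\ell(v)\big(\E\chi-(4\beta+\tfrac12)/R\big).
\]
Average over the noises outside $Y\cup\{z\}$. Since $x\notin B_t$, we have $\E_z\chi\ge1-(L+2/\sqrt D)/R$. Thus $\E_z[X\chi]\ge\psi_\ell(v)/\mu\ge w'\psi_\ell(V)/\mu\ge\mu^3\theta\ell w'$.
\end{proof}

To treat both graphs together we introduce weights. Fix a centre $o$ and put
\[
\omega_0(x)=\tfrac12e^{-\gamma|x-o|},\qquad \omega=\omega_0+Q\omega_0\le1,\qquad \Omega=\sum_x\omega_0(x),
\]
where $|x-o|$ is the graph distance. On the hypercell we take $\gamma=0$, so that $\omega=1$ and $\Omega=n$. On the lattice $\gamma\in(0,1/10]$ is a small constant. For $f$ on a sublattice write $\av f=\sum_x\omega(x)f(x)$. Each sublattice has $\av1=\Omega$, and $\omega$ changes by at most a factor $2$ over three edges. The quantity we follow is
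\[
\Phi_t=\av{w_t}\in[0,\Omega].
\]

\begin{lemma}\label{geom}
Let $a$ be a $[0,1]$-valued function on one sublattice and $B$ a subset of the other. Put $w=\min(Qa/\theta,1)$, $H=\{Q\one_B>\varepsilon\}$ and
\[
\tilde r=\big(Q(w\one_{B^c})-a/(\theta D)\big)_+ .
\]
If $\varepsilon$, and on the lattice $\gamma$, are sufficiently small constants, then
\[
\av{\min(1,\mu\tilde r)}\ge\av w+\frac cD\av w\Big(1-\frac{\av w}\Omega\Big)-C_1\av{\one_H}.
\]
\end{lemma}

\begin{proof}
Put $r=Qw$ and $\En=\av{r(1-r)}$. Since $1<\mu\le2$,
\begin{equation}\label{gain}
\av{\min(1,\mu r)}\ge\av r+(\mu-1)\En .
\end{equation}
Using $(1-w)Qa=\theta w(1-w)$ and Jensen's inequality,
\begin{equation}\label{edge}
\av{a(1-r)}\le2\av{(1-w)Qa}\le2\av{w(1-w)}\le4\av{Q(w(1-w))}\le4\En .
\end{equation}

We first bound the loss $\min(1,\mu r)-\min(1,\mu\tilde r)$, with constants independent of $\varepsilon$ and $\gamma$. On $H$ it is at most $1$. Off $H$ we have $r-\tilde r\le2\varepsilon$. Take $4\varepsilon\le1-1/\mu$. Then the loss off $H$ vanishes where $r\ge(1+1/\mu)/2$, and it is at most $C\varepsilon\,r(1-r)$ at the other sites with $r\ge1/4$.

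Where $r<1/4$ the loss is at most $2Q(w\one_B)+2a/(\theta D)$. By (\ref{edge}) the second term contributes at most $C\En/D$. Since $w\le Qa/\theta$, the first contributes at most
\[
C\sum_y\omega(y)a(y)\avg_{e_1,e_2}\one_B(y+e_1)\,\one\{r(y+e_1+e_2)<\tfrac14\},
\]
where the $e_i$ run over the $D$ unit steps. The sites with $r(y)\le1/2$ give at most $C\av{a(1-r)Q\one_B}$. If $r(y)>1/2$ and $r(y+e_1+e_2)<1/4$, then
\[
\tfrac14\le r(y)-r(y+e_1+e_2)\le\avg_{e_3}w(y+e_3)\big[1-w(y+e_1+e_2+e_3)\big].
\]
Substitute $z=y+e_1+e_3$. The summand becomes $\one_B(z-e_3)\,w(z-e_1)\,[1-w(z+e_2)]$, and the three averages factorize. These sites therefore give at most $C\av{r(1-r)Q\one_B}$. Since $Q\one_B\le\varepsilon+\one_H$, the total loss is at most $C(\varepsilon+1/D)\En+C_1\av{\one_H}$.

Next, $\omega-Q\omega=\omega_0-Q^2\omega_0$ gives
\[
\av w-\av r=\tfrac12\sum_z\avg_{e_1,e_2}\,[w(z+e_1)-w(z+e_2)]\,[\omega_0(z+e_1)-\omega_0(z+e_2)].
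\]
As $|u-u'|\le u(1-u')+u'(1-u)$ on $[0,1]$, we get $|\av w-\av r|\le C\gamma\En$. Fix $\varepsilon$ and $\gamma$ so that the errors proportional to $\En$ use at most half of the gain in (\ref{gain}).

It remains to bound $\En$ from below. The measure $\omega_0/\Omega$ is a product of two-point laws or of two-sided geometric laws. So it satisfies a Poincar\'e inequality
\[
\sum_x\omega_0(x)(f(x)-\bar f)^2\le C\sum_{x\sim z}\omega_0(z)(f(x)-f(z))^2
\]
with $C$ independent of $D$ and $M$. Apply it to the function equal to $w$ on one sublattice and to $r$ on the other. Since $\sum_{x\sim z}(w(x)-r(z))^2\le D\,r(z)(1-r(z))$ for each $z$, the mean $\bar r=\av r/\Omega$ satisfies
\[
\Omega\,\bar r(1-\bar r)=\En+\av{(r-\bar r)^2}\le CD\En .
\]
Replacing $\av r$ by $\av w$ changes the left side by at most $C\En$.
\end{proof}

\begin{lemma}\label{drift}
Let $s=\theta_0(1-1/\mu)$. For $t\ge1$ and $0<u\le s/D$,
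\[
\E\big[e^{-u\Phi_{t+1}}\,\big|\,\F_{t-1}\big]\le\exp\Big\{-u\Big[(1-e^{-cD})\Phi_t+\frac cD\Phi_t\Big(1-\frac{\Phi_t}\Omega\Big)-C_1\av{\one_{H_t}}\Big]\Big\}.
\]
\end{lemma}

\begin{proof}
All expectations are given $\F_{t-1}$. Define $\tilde r$ from $a_t$ and $B_t$. Fix $z\in\Lambda_t$ and put $Z=Qa_{t+1}(z)/\theta$. Lemma \ref{site} gives $\E_zZ\ge\mu^3\tilde r(z)$. Each noise other than $U_t(z)$ enters at most two of the variables $a_{t+1}(x)$ with $x\sim z$. For a variable $a\in[0,1]$ and $b>0$ one has $\E e^{-ba}\le e^{-(b-b^2/2)\E a}$. So by F2,
\[
\E_ze^{-sDZ}\le\prod_{x\sim z}\big(\E_ze^{-2sa_{t+1}(x)/\theta}\big)^{1/2}\le e^{-sD(1-s/\theta)\E_zZ}\le e^{-sD\mu^2\tilde r(z)}.
\]
Since $w_{t+1}(z)=\min(Z,1)$, and $\max(b,b')\le b+b'-bb'$ on $[0,1]$,
\[
\E e^{-sDw_{t+1}(z)}\le e^{-sD}+(1-e^{-sD})e^{-sD\mu^2\tilde r(z)}=:e^{-sD\,G(\tilde r(z))}.
\]
The function $G$ is increasing and concave, with $G(0)=0$ and $G(1/\mu)\ge1-e^{-cD}$. Hence $G(r)\ge(1-e^{-cD})\min(1,\mu r)$.

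Each noise enters at most $D^2$ of the variables $w_{t+1}(z)$. By F2 and Jensen's inequality,
\[
\E e^{-s\Phi_{t+1}/D}\le\prod_z\big(\E e^{-sDw_{t+1}(z)}\big)^{\omega(z)/D^2}\le e^{-s\av{G(\tilde r)}/D}.
\]
Lemma \ref{geom} gives the claim for $u=s/D$, and Jensen's inequality gives it for smaller $u$.
\end{proof}

Finally we choose the parameters. Section 3 will ask for $L\ge L_0$ and $\ell\le b_0\sqrt D$, where $L_0$ is a large and $b_0$ a small constant. These are fixed after $\varepsilon$ and $C_1$. A large constant $T_0$ is fixed after them.
\begin{description}
\item[For $T\ge T_0$,] take $C_2\ge1$ with $1/(4C_2)\le\mu^6-\mu^5$, and
\[
\ell=\lceil C_2\lambda\rceil,\quad\theta=\frac{(1-\eta')m_\lambda}{\lambda\ell},\quad R=\frac T4\log\mu,\quad L=\frac R2\Big(1-\frac1\mu\Big).
\]
Then $\theta$ is bounded below in terms of $\eta$ alone, which defines $\theta_0\le1/4$. We have $\ell\le2C_2\beta\sqrt D$, so $\rho\ge1/\mu$ for large $T_0$. Also $V=\rho(1-\eta')m_\lambda$. Concavity, the bound $\psi_\ell(v)\ge\psi(v)-v/(4\ell)$ and (\ref{conc}) give $\psi_\ell(V)\ge\rho\theta\ell\,[\mu^6-\lambda/(4\ell)]\ge\mu^4\theta\ell$. The other requirements hold for large $T_0$.
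\item[For $T<T_0$,] take $\theta=1/4$, $L=L_0$, $R=(L_0+4/\eta+1)/(1-1/\mu)$ and $\ell=\lfloor b\sqrt D\rfloor$. For a small enough constant $b$ we have $K\ell\le1/4$, and $V/\ell^2\ge\rho/(4bT_0)$ is so large that $\psi_\ell(V)\ge\ell/2$. Thus (\ref{cond}) holds, and $V\ge cD$.
\end{description}

\section{Results}

We begin with the hypercell, where $N=2^D$. Let $T_*=8C_0$, an absolute constant. Let $\zeta(\lambda)$ be the positive solution of $\zeta=1-e^{-\lambda\zeta}$. Unless we condition on them, the couplings are included in all probabilities.

\begin{theorem}\label{cell}
There are $c,C,T_0$, depending only on $\eta$, for which the following holds as $D\to\infty$, uniformly in $\eta\le T\le(1-\eta)\sqrt D$. Let $\mathcal S$ be the event that, at every step $CD^2\le t\le e^{cN/D}$,
\[
dh(t)\ge c\min(1,T^{-2})\qquad\text{and, if $T\ge T_0$,}\qquad\Big|\frac{dh(t)}{m_\lambda/D}-1\Big|\le\eta .
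\]
\begin{description}
\item[a)] Let the initial states be any pair with $dh(0)\ge\eta$. If $T<T_*$, assume also that $S^A_0$ has the Gibbs law. Then $\Pb(\mathcal S)\to1$.
\item[b)] Let $S^A_0$ have the Gibbs law, and let $S^B_0$ differ from it at one even site. Then $\Pb(\mathcal S)=\zeta(\lambda)+o(1)$. With probability $1-\zeta(\lambda)+o(1)$ the replicas meet within $D$ steps.
\item[c)] With probability $1-o(1)$ over the couplings, the mean meeting time of every pair of initial states is at most $e^{CN/T^2}$, and for $T\ge T_*$ the mixing time of one replica is $O(D)$.
\end{description}
\end{theorem}

The proof needs two more lemmas. The first shows that strong fields rarely cluster.

\begin{lemma}\label{hot}
If $S^A_0$ has the Gibbs law, then for all $t\ge1$, $k\ge1$ and $X\subset\Lambda_t$,
\begin{equation}\label{cavity}
\E\exp\sum_{x\in X}|h_t(x)|\le C^{|X|},\qquad\Pb(|H_t|\ge k)\le e^{-\max(k,D)} .
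\end{equation}
If $T\ge T_*$, then with probability $1-o(1)$ the couplings are such that, for every initial state,
\begin{equation}\label{noneq}
|H_t|\le\frac{C_0^2n}{\varepsilon L^2},\qquad\Pb(|H_t|\ge k\mid J)\le2\exp(2^{1-t}n-k/4).
\end{equation}
\end{lemma}

\begin{proof}
We use a cavity argument. The Gibbs marginal on $\Lambda_{t-1}$ is proportional to $\prod_{x\in\Lambda_t}\cosh\beta h(x)$. Let $\pi_X$ be the law obtained by omitting the factors with $x\in X$. Since $\cosh\ge1$, every $F\ge0$ satisfies $\pi[F]\le\pi_X[F\prod_X\cosh\beta h(x)]$. The law $\pi_X$ does not involve the couplings at $X$. For fixed spins, those couplings make the $h(x)$, $x\in X$, independent normalized sums of $D$ random signs. This proves the first bound, with $C=2e^{(1+1/\eta)^2/2}$. By Jensen's inequality the same bound holds for $g_t$. So a given set of $j$ sites lies in $B_t$ with probability at most $(Ce^{-L})^j$.

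Suppose $|H_t|\ge k$ and put $b=\lfloor\varepsilon D/2\rfloor$. We select disjoint $b$-subsets of $B_t$, each inside the neighbourhood of one site. After $i$ selections, at most $iD$ sites have $b$ or more selected neighbours. Every site of $H_t$ has at least $2b$ neighbours in $B_t$, so we can continue while $iD<k$. This yields $j=\lceil k/D\rceil$ subsets, each one of at most $4^D$ possibilities. Hence $\Pb(|H_t|\ge k)\le[4^D(Ce^{-L})^b]^j\le e^{-Dj}$ if $L_0$ is large.

Now let $\|J\|\le C_0$ and $T\ge T_*$. The first bound in (\ref{noneq}) follows from $\sum g_t^2\le C_0^2n$ and $|H_t|\le|B_t|/\varepsilon$. For the second we pass from F4 to its dual form, as in \cite{CC}. The variational formula $\log\pi[e^F]=\sup_\nu(\nu[F]-\mathrm{KL}(\nu|\pi))$ turns F4 into
\[
\pi[f(S_{\rm even})f'(S_{\rm odd})]\le\|f\|_{5/4}\|f'\|_{5/4}\qquad(f,f'\ge0).
\]
Let $f_t$ be the density of $S^A_t$ with respect to the Gibbs marginal. By duality and H\"older's inequality, $\|f_{t+1}\|_2\le\|f_{t+1}\|_5\le\|f_t\|_{5/4}\le\|f_t\|_2^{2/5}$. Every sublattice configuration has Gibbs probability at least $2^{-n}e^{-\beta^2C_0^2n/2}$, so $\|f_0\|_2\le e^n$. Therefore
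\begin{equation}\label{mix}
\|f_t\|_2\le\exp(2^{-t}n).
\end{equation}
The set $H_t$ is a function of $J$ and $S^A_{t-1}$. By (\ref{cavity}) and Markov's inequality, with probability $1-o(1)$ the Gibbs mean of $e^{|H_t|/2}$ is at most $4$ for both parities. The Cauchy--Schwarz inequality and (\ref{mix}) complete the proof.
\end{proof}

The second lemma shows that damage invades the cell and then stays.

\begin{lemma}\label{invade}
Let $t_0\ge1$, $t_1=t_0+\lceil CD^2\rceil$ and $t_2=e^{cN/D}$. For a small constant $c_1$, let $\mathcal G$ be the event
\[
C_1\sum_{t_0\le t<t_1}|H_t|\le\min(\Phi_{t_0}/2,\,\eta'n),\qquad |H_t|\le c_1n/D\quad\text{for }t_1\le t\le t_2 .
\]
Given $\F_{t_0-1}$, the probability that $\mathcal G$ holds and $dh(t)<(1-5\eta')V/D$ for some $t\in[t_1,t_2]$ is at most $2e^{-s\Phi_{t_0}/2D}+o(1)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first $t\ge t_0$ with $\Phi_t\ge(1-\eta')n$. Before $\tau$, the square bracket in Lemma \ref{drift} is at least $q\Phi_t-C_1|H_t|$ with $q=1+c/D$. Put $u_t=(s/D)q^{t_0-t}$. Then
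\[
\exp\Big(-u_t\Phi_t-\frac{sC_1}D\sum_{t_0\le k<t}|H_k|\Big),
\]
stopped at $\tau$, is a supermartingale starting from $e^{-s\Phi_{t_0}/D}$. For large $C$ we have $u_{t_1}n\le\log2$. So on $\mathcal G\cap\{\tau>t_1\}$ its value at $t_1$ is at least $\frac12e^{-s\Phi_{t_0}/2D}$. This event therefore has probability at most $2e^{-s\Phi_{t_0}/2D}$.

Suppose $\tau\le t_1$, and for $t\ge\tau$ put
\[
Y_t=\exp\Big(-\frac sD\Big[\Phi_t+C_1\sum_{\tau\le k<\min(t,t_1)}|H_k|\Big]\Big).
\]
Stop when $\Phi_t<(1-4\eta')n$ or when the second condition of $\mathcal G$ fails. Before stopping, Lemma \ref{drift} bounds $\E[Y_{t+1}|\F_{t-1}]$ by $Y_t$ if $\Phi_t\le(1-\eta')n$, provided $c_1$ is small. Otherwise it bounds it by $e^{-s(1-2\eta')n/D}$. So the stopped process at $t_2$ has mean at most $(t_2+1)e^{-s(1-2\eta')n/D}$. On $\mathcal G$, stopping forces $Y_t\ge e^{-s(1-3\eta')n/D}$. This has probability at most $(t_2+1)e^{-s\eta'n/D}=o(1)$.

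Finally, (\ref{var}) gives $\sum p_t\ge\rho K\ell\sum a_t\ge V\Phi_t/D$. Since $V\ge c$, Chernoff's bound and a union bound over $t\le t_2$ turn $\Phi_t\ge(1-4\eta')n$ into $dh(t)\ge(1-5\eta')V/D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cell}]
By F1 we may discard the event $\|J\|>C_0$. We have $(1-5\eta')V\ge(1-\eta)m_\lambda\ge cD/T^2$ for $T\ge T_0$, and $V\ge cD$ for $T<T_0$. So the bound in Lemma \ref{invade} implies both lower bounds in $\mathcal S$.

\emph{The upper bound in $\mathcal S$.} Let $T\ge T_0$, with any initial states, and put $y_t=(D/n)\sum p_t\le D$. By (\ref{p}), $y_{t+1}\le\lambda n^{-1}\sum|\Delta_{t+1}|$. Given $\F_{t-1}$, each $\Delta_{t+1}(x)$ is a signed sum of independent Bernoulli variables. Replacing them by Poisson variables with the same means can only increase the mean of a convex function. The sum then becomes the difference of two Poisson variables with means $v_+$ and $v_-$. Splitting off the excess of the larger one gives
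\[
\E|\Delta_{t+1}(x)|\le\psi(v_++v_-)+|v_+-v_-|=\psi(D\,Qp_t(x))+|\E\Delta_{t+1}(x)| .
\]
The average over $x$ of the first term is at most $\psi(y_t)$, by concavity. Using $\|J\|\le C_0$ twice, that of the second is at most
\[
C_0\sqrt D\,\Big(\frac1n\sum p_t^2\Big)^{1/2}\le C_0\beta\Big(\frac1n\sum\Delta_t^2\Big)^{1/2}\le C_0^2\beta\sqrt{D\,dh(t-1)} .
\]
The function $n^{-1}\sum|\Delta_{t+1}|$ of the damage indicators is convex and $C_0\sqrt{D/n}$-Lipschitz. Fix a small constant $\kappa$. By F3 and Chernoff's bound, outside probability $e^{-cN/D}$ for each $t\ge2$,
\[
y_{t+1}\le\lambda\big[\psi(y_t)+C_0^2\beta\sqrt{2y_{t-1}+1}+\kappa\big].
\]
Let $\bar y=\max(y_t,y_{t-1},m_\lambda/(1-\eta'))$. Since $\psi(\bar y)\ge c\sqrt{\bar y+1}$, the right side is at most $\mu\lambda\psi(\bar y)$ if $\kappa$ is small and $T_0$ is large. By (\ref{conc}) and concavity, this is at most $\mu^{-5}\bar y$. Hence $y_t\le m_\lambda/(1-\eta')$ from step $C\log D$ until $t_2$, with probability $1-o(1)$ if the constant in $t_2$ is small. Chernoff's bound then gives $dh(t)\le(1+\eta)m_\lambda/D$ at all these steps.

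\emph{Part a).} Fix $\delta_0\in\{0,\pm1\}^n$ with at least $\eta n$ nonzero entries. At least $\eta n/2$ odd sites have at least $\eta D/2$ damaged neighbours. As functions of the couplings, their values $\Delta_1(x)$ are independent. Each has modulus below $b_0\sqrt D$ with probability at most $C(b_0+D^{-1/2})$. For small $b_0$, the probability that this happens at $\eta n/4$ or more of these sites is at most $2^n[C(b_0+D^{-1/2})]^{\eta n/4}\le4^{-n}$. A union bound over the $3^n$ vectors shows that, with probability $1-o(1)$, every admissible initial pair has $|\Delta_1|\ge\ell$ on at least $\eta n/4$ sites. For large $L_0$, at most $4C_0^2n/R^2\le\eta n/8$ sites have $|h_1|>R/2$. Since $w_1\ge Qa_1$, we obtain $\Phi_1\ge\sum a_1\ge\eta n/16$.

It remains to check that $\Pb(\mathcal G)\to1$ for $t_0=1$. For a Gibbs start this follows from (\ref{cavity}), which shows in particular that $H_t$ is empty up to $t_1$ with probability $1-o(1)$. For $T\ge T_*$, the second condition of $\mathcal G$ follows from (\ref{noneq}). So does the bound $|H_t|\le2^{3-t}n+D$ for all $t<t_1$, with probability $1-o(1)$. Then, for any $j$,
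\[
\sum_{t<t_1}|H_t|\le\frac{jC_0^2n}{\varepsilon L_0^2}+2^{3-j}n+t_1D .
\]
Choosing first $j$ and then $L_0$ makes this less than $\eta n/(32C_1)$. Lemma \ref{invade} proves a).

\emph{Part b).} Here $\Pb(\mathcal G)\to1$ for any $t_0\le CD^2$, by (\ref{cavity}). The first bound in (\ref{cavity}) also shows that, with probability $1-o(1)$, $Q|h_t|\le C_3$ at all sites and all $t\le D$. Take $L_0\ge2C_3$, so that $Q\chi(h_t)\ge1/2$.

Let $k_t=n\,dh(t)$. If $k_t=k$, all but at most $2k^2$ of the $kD$ edges leaving damaged sites end at a site with exactly one damaged neighbour. Hence
\begin{equation}\label{seed}
\Phi_{t+1}\ge\sum a_{t+1}\ge(kD/2-2k^2)/\ell .
\end{equation}
By passing to subsequences we may assume that $\lambda$ has a limit $\lambda_\infty\in(1,\infty]$.

Suppose $\lambda_\infty<\infty$. Then $\beta\to0$ and $\ell$ is bounded. For fixed $k$, (\ref{p}) and (\ref{plow}) give $\sum p_{t+1}=k\lambda_\infty+o(1)$ and $\max p_{t+1}\to0$. So $(k_t)$ converges, over any fixed number of steps, to a Galton--Watson process with Poisson($\lambda_\infty$) offspring. That process dies with probability $1-\zeta(\lambda_\infty)$ and otherwise tends to infinity. By (\ref{seed}) and Lemma \ref{invade}, for fixed $t$,
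\[
\Pb(k_t>0,\ \mathcal S\text{ fails})\le\E\big[2e^{-ck_t};\,k_t>0\big]+o(1).
\]
Let $D\to\infty$ and then $t\to\infty$. Both claims follow.

Suppose $\lambda_\infty=\infty$. By (\ref{p}) and (\ref{plow}), $c\lambda\le\sum p_1\le\lambda$. So $k_1\to\infty$ and $k_1/D\to0$ in probability. The auxiliary parameters $\ell=1$, $\theta=1/4$, with the same $L$ and $R$, satisfy (\ref{cond}), because then $V\to\infty$. With them (\ref{seed}) gives $\Phi_2/D\to\infty$, and the proof of Lemma \ref{invade} gives $\Phi_{t_1}\ge n/2$, hence $\sum a_{t_1}\ge n/8$, with probability $1-o(1)$. Returning to the original parameters divides each $a_{t_1}(x)$ by at most $\ell$. So for them $\Phi_{t_1}\ge n/(8\ell)$, and a second application of Lemma \ref{invade} gives $\Pb(\mathcal S)\to1$.

\emph{Part c).} The mixing bound follows from (\ref{mix}) at $t=2D$. For the meeting time, condition on $J$ and use $K\sum|\Delta_{t+1}|\le C_0\beta n\sqrt{dh(t)}$. It gives $\E\,dh(t+1)\le C_0\beta\sqrt{\E\,dh(t)}$, and so $\E\,dh(D)\le2C_0^2\beta^2$ from any initial pair. Since $1-p_t\ge e^{-2K|\Delta_t|}$, Jensen's inequality shows that the replicas have met by step $D+1$ with probability at least $e^{-3C_0^2\beta^2n}$. The Markov property gives the claim.
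\end{proof}

We turn to the EA model. Now the dimension is fixed and the side $M$ tends to infinity.

\begin{theorem}\label{lattice}
There are $C$ and $d_0$, depending only on $\eta$, with the following property. Let $d\ge d_0$, $D=2d$ and $CD^{1/4}\le T\le(1-\eta)\sqrt D$. Start the replicas on $(\mathbb Z/M\mathbb Z)^d$ from all spins $+1$ and all spins $-1$. Then there is $c_d>0$ such that they do not meet before step $e^{c_dN}$, with probability tending to $1$ as $M\to\infty$ through even values.
\end{theorem}

\begin{proof}
We use the parameters for $T\ge T_0$ and compare with oriented percolation. Write $\phi_t(o)=\Phi_t/\Omega$ for the weight centred at $o$. Here $\Omega\ge2^{d-1}$, and $\phi_t$ changes by at most a factor $2$ between neighbouring centres. Choose a radius $\varrho=O(D)$ with $\sum_xe^{-\gamma\max(|x-o|,\varrho)}\le e^{-D}$. Let $A_k$ be the ball of radius $k$ about $o$, so that $|A_{\varrho+2}|\le e^{CD}$. Let $\tilde\phi_t(o)$ be the part of $\phi_t(o)$ that comes from $A_\varrho$. The two differ by at most $e^{-D}$.

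Call $o$ \emph{regular} if $J$ restricted to $A_{\varrho+2}$ has norm at most $C_4$ and $\tilde\phi_1(o)\ge1/5$. This depends only on the couplings in $A_{\varrho+2}$. For our initial states $\Delta_1=\sqrt D\,h_1$. So the $a_1(x)$ are independent, and their mean is at least $3/4$ because $R$ is large and $\ell/\sqrt D$ is small. By Hoeffding's inequality, $\phi_1(o)\ge\av{a_1}/(2\Omega)\ge1/4$ outside probability $e^{-\Omega/8}$. With F1 and a large $C_4$, a centre is irregular with probability at most $e^{-20D}$.

At a regular centre the fields are controlled in every spin configuration. The conditional variance of $h_{t+1}(x)$ is at most $1$, so $g_t\le|J\tanh\beta h_t|+1$. For $k\le\varrho$, two uses of the norm bound give
\[
\sum_{x\in A_k}(J\tanh\beta h_t)(x)^2\le C_4^4\beta^2|A_{k+2}| .
\]
Since $L-1\ge cT$, we get $|B_t\cap A_k|\le C\beta^4|A_{k+2}|$. Now $\omega_0=\frac12(1-e^{-\gamma})\sum_ke^{-\gamma k}\one_{A_k}$. Summing over $k$,
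\[
\av{\one_{H_t}}\le\frac2\varepsilon\av{\one_{B_t}}\le C(\beta^4+e^{-D})\,\Omega .
\]
If $T\ge CD^{1/4}$ with $C$ large, this is a small multiple of $\Omega/D$. Lemma \ref{drift} and Markov's inequality then give
\[
\phi_{t+1}(o)\ge\phi_t(o)+\frac cD\Big[\phi_t(o)\big(1-\phi_t(o)\big)-\frac1{20}\Big]
\]
outside conditional probability $e^{-c\Omega/D^2}$. The right side is increasing in $\phi_t(o)$. So there is $k_0=O(D)$ such that $\phi_t(o)\ge1/10$ implies $\phi_{t+k_0}(o)\ge1/4$, outside conditional probability $e^{-D^4}$.

Next we find a long path of regular centres. Consider the coarse grid with vertices $D^2\{0,\dots,\lfloor M/D^2\rfloor-1\}^d$, whose bonds are lattice segments of length $D^2$. Call a bond open if all its sites are regular. Each bond is closed with probability at most $e^{-19D}$ and is independent of the family of bonds that do not touch it. It touches fewer than $2D$ others. By \cite[Thm.~1.3]{LSS}, the open bonds dominate independent percolation with density $0.9$. This is supercritical, so with probability tending to $1$ one cluster contains a positive fraction of the grid \cite{PP}. Walking around a spanning tree of that cluster gives regular centres $o_1,\dots,o_{n'}$, consecutive ones adjacent, with $n'\ge2c_dN$. Fix such couplings.

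Call the index $i$ \emph{occupied} at stage $j$ if $\tilde\phi_{1+jk_0}(o_i)\ge1/5$. All indices are occupied at stage $0$. Say that $(i,j)$ \emph{fails} if one of $i-1,i,i+1$ is occupied at stage $j-1$ but $i$ is not occupied at stage $j$. Given $\F_{(j-1)k_0}$, this event has probability at most $e^{-D^4}$ and depends only on noises within distance $\varrho+k_0+2$ of $o_i$. Each of these balls meets fewer than $D^3$ others. Selecting disjoint balls in each stage, we see that any $k$ given pairs all fail with probability at most $e^{-Dk}$.

If no index is occupied at stage $j$, the failures block every oriented path from stage $0$ to stage $j$. The contour argument for oriented percolation \cite[Sec.~10]{Dur} then provides a contour crossing the strip $1\le i\le n'$. It has some length $k\ge n'-2$ and determines at least $k/4-1$ failing pairs. There are at most $Cj3^k$ contours of length $k$. The probability is therefore at most $je^{-n'}$, which tends to $0$ for $j=\lceil e^{c_dN}\rceil$. While an index is occupied the replicas have not met.
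\end{proof}

\section{Conclusions}

Theorem \ref{cell} and the healing bound (\ref{heal}) supply the extrapolation that was missing in \cite{GT}:
\[
T_2=(1+o(1))\sqrt D .
\]
The healing regime exists in every finite dimension, so no upper critical dynamical dimension removes it. It moves to infinite temperature as $D$ grows. At each fixed temperature a macroscopic damage to an equilibrium state survives for large $D$, as is observed in the SK model.

The results also describe the spreading phase quantitatively.
\begin{itemize}
\item If $T\to\infty$ with $\lambda$ bounded away from $1$, the surviving damage is $(1+o(1))\,m_\lambda/D$, whether one spin or all spins were flipped. Here $m_\lambda\sim2(\lambda-1)$ as $\lambda\downarrow1$. For $1\ll T\ll\sqrt D$ the damage is asymptotically $2/(\pi T^2)$.
\item For fixed $\lambda>1$ the logarithm of the meeting time on the hypercell has exact order $N/D$, while the mixing time is $O(\log N)$. Long-lived damage in this range therefore does not signal free energy valleys. Of the three interpretations of the intermediate phase proposed in \cite{GT}, this supports the one without valleys.
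\item With couplings $\pm1$ on the lattice of large dimension $d$, coupling takes $O(\log N)$ sweeps for $T>2d$ and exponentially many for $Cd^{3/4}\le T\le(1-\eta)2d$. So the coupling transition studied numerically in \cite{DW,BCK,HK} exists in high dimension, and the path coupling temperature of \cite{HK} locates it to leading order.
\end{itemize}

We have not located $T_1$. At fixed $T$ we prove independence of the initial damage only up to a relative error, which vanishes as $T$ grows. The proofs use the sublattice update order and require large dimension, so they make no claim about $D\le15$ or about the three-dimensional lattice.

\end{document}
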